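\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Heis}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{An elementary construction of unramified Heisenberg extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Bleher, Chinburg and Gillibert. Unramified Heisenberg extensions of quadratic extensions of cyclotomic fields are obtained by adjoining three explicit radicals. \'Etale Heisenberg covers of hyperelliptic curves are descended to the ground field by averaging one matrix entry over the hyperelliptic involution.
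\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$ and a number field $K$. One would like to find many quadratic extensions $L/K$ that have an unramified Galois extension with group $G$. Bleher, Chinburg and Gillibert \cite[Theorem~1.1]{BCG} did this when $n$ is odd, $K=\Q(\zeta_n)$, and $G$ is the Heisenberg group $\Heis_3(\Z/n\Z)$ of unipotent upper triangular $3\times3$ matrices. Their proof has three stages. They first establish a criterion \cite[Theorem~3.1]{BCG} for a hyperelliptic curve to have an \'etale Heisenberg cover, by computing cup products over $K$. They then verify the criterion for a curve whose Jacobian was known to have two independent rational points of order $n$. Finally they apply the specialization theory of Bilu and Gillibert \cite{BG}, which rests on a refinement of the Chevalley--Weil theorem, a quantitative Hilbert irreducibility theorem, and a count of number fields in fibers.

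In this paper we write the extensions down instead. For $a,b\in\OO_K$, let $t$ be a root of
\begin{equation}\label{eq:f}
f_{a,b}(T)=T^2-(1+a^n-b^n)T+a^n,
\end{equation}
and put $L=K(t)$. With $\zeta=\zeta_n$, the extension of $L$ is $M_t=L(u,v,w)$, where
\begin{equation}\label{eq:radicals}
u^n=t,\qquad v^n=1-t,\qquad w^n=\prod_{i=1}^{n-1}(1-\zeta^iu)^i.
\end{equation}
The Heisenberg group visibly permutes the solutions of \eqref{eq:radicals}. The main observation is that, away from $n$, the third radical is unramified as soon as the first two are. The first two are easy to control, because $t$ and $1-t$ have norms $a^n$ and $b^n$. Congruences on $a$ and $b$ do the rest, and we arrive at the following statement.

\begin{theorem}\label{thm:intro}
Suppose $n\ge3$, and let $S$ be a finite set of places of $K=\Q(\zeta_n)$. There is a number $\kappa=\kappa(n,S)>0$ such that, for all large $N$, at least
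$$\kappa N^{\varphi(n)/(2n)}/\log N$$
pairwise non-isomorphic quadratic extensions $L/K$ have both of the following properties.
\begin{enumerate}
\item The field $L$ has an everywhere unramified Galois extension with group $\Heis_3(\Z/n\Z)$ in which all places above $S$ split completely.
\item The relative discriminant satisfies $|\mathrm{N}_{K/\Q}\Delta(L/K)|^{1/\varphi(n)}\le N$.
\end{enumerate}
In particular, infinitely many $L$ satisfy $(1)$.
\end{theorem}

This contains \cite[Theorem~1.1]{BCG}, where $n$ is odd and the exponent is $\varphi(n)/(4n-2)$. The proof occupies Sections~\ref{s:groups} and~\ref{s:arith}. It uses no curves, no cohomology and no Hilbert irreducibility. The construction needs Kummer theory, Hensel's lemma and the Chinese remainder theorem, and the count needs Minkowski's theorem and the prime ideal theorem.

The geometric criterion \cite[Theorem~3.1]{BCG} is thus no longer needed for Theorem~\ref{thm:intro}, but it is of interest in itself. Section~\ref{s:geom} gives it a separate short proof, which also removes one of its hypotheses.

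The ingredients have earlier sources. For prime $n$, the equations \eqref{eq:radicals} define the dilogarithmic Heisenberg cover of the line studied by Hirano and Morishita \cite[\S2.1]{HM}; see \cite{Noulas} for prime powers. Using two elements whose norms are $n$-th powers, with auxiliary primes to make them independent, is Yamamoto's method for class groups \cite{Yam}, and the curve in \cite{BCG} is of the same type. Forcing bad primes to split by $\fp$-adic approximation is an idea that \cite{BG} attributes to Mestre. The counting argument is that of Dvornicich and Zannier \cite{DZ}. What we add is the remark that a family of Yamamoto's type already carries the cover \eqref{eq:radicals}, so that there is no embedding problem to solve.

\section{Heisenberg groups and radicals}\label{s:groups}

Let $n>1$ and $d\ge1$. The group $\Heis_{2d+1}(\Z/n\Z)$ consists of the triples $(\ba,\bb,c)$ with $\ba,\bb\in(\Z/n\Z)^d$ and $c\in\Z/n\Z$, multiplied by the rule
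$$(\ba,\bb,c)(\ba',\bb',c')=(\ba+\ba',\ \bb+\bb',\ c+c'+\ba\cdot\bb').$$
Over a field of characteristic not dividing $n$, the same rule defines a finite \'etale group scheme $\Heis_{2d+1}(\mu_n)$. Here $\ba,\bb\in\mu_n^d$, $c\in\mu_n^{\otimes2}$ and $\ba\cdot\bb'=\sum a_i\otimes b_i'$, with $\mu_n$ written additively.

\begin{lemma}\label{lem:gen}
If a subgroup of $\Heis_{2d+1}(\Z/n\Z)$ maps onto $(\Z/n\Z)^{2d}$ under $(\ba,\bb,c)\mapsto(\ba,\bb)$, it is the whole group.
\end{lemma}

\begin{proof}
It contains all the commutators $(0,0,\ba\cdot\bb'-\ba'\cdot\bb)$, and these fill out the kernel of the map.
\end{proof}

Now let $L$ be a number field containing a primitive $n$-th root of unity $\zeta$, and let $t\ne0,1$ be an integer of $L$. Choose a solution of \eqref{eq:radicals} and put $M_t=L(u,v,w)$. Call $t$ and $1-t$ \emph{independent} if $t^i(1-t)^j$ is an $n$-th power in $L$ only when $n$ divides both $i$ and $j$. The next computation is the one in \cite[Theorem~2.1.4]{HM}.

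\begin{lemma}\label{lem:galois}
The extension $M_t/L$ is Galois. If $t$ and $1-t$ are independent, its group is $\Heis_3(\Z/n\Z)$.
\end{lemma}

\begin{proof}
Let $\varepsilon(u)$ be the product in \eqref{eq:radicals}. Since $\prod_{i=0}^{n-1}(1-\zeta^iu)=1-t=v^n$, shifting the index gives $\varepsilon(\zeta u)=\varepsilon(u)(1-u)^n/v^n$. Hence the $n^3$ solutions of \eqref{eq:radicals} are permuted by
$$\sigma_1(u,v,w)=\Bigl(\zeta u,\,v,\,\frac{1-u}{v}\,w\Bigr),\qquad
\sigma_2(u,v,w)=(u,\zeta v,w),\qquad
\sigma_3(u,v,w)=(u,v,\zeta w).$$
We have $\sigma_i^n=1$ and $\sigma_2\sigma_1=\sigma_3\sigma_1\sigma_2$, and $\sigma_3$ commutes with $\sigma_1$ and $\sigma_2$. These relations present $H=\Heis_3(\Z/n\Z)$, so $H$ acts on the solutions. Adjusting $u$, $v$ and $w$ in turn shows that the action is transitive, and it is free since $\#H=n^3$.

The $\sigma_i$ are given by rational functions over $L$. So all solutions lie in $M_t$, the extension is Galois, and $\Gal(M_t/L)$ commutes with $H$. Fix a solution $s$. The rule $\gamma(s)=h_\gamma^{-1}s$ then defines an injective homomorphism $\gamma\mapsto h_\gamma$ from $\Gal(M_t/L)$ to $H$. If $t$ and $1-t$ are independent, the pair $(u,v)$ has $n^2$ conjugates by Kummer theory. The image therefore maps onto $H/\langle\sigma_3\rangle$, and Lemma~\ref{lem:gen} applies.
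\end{proof}

We will use the following case of Hensel's lemma, valid in any $\fp$-adic field:
\begin{equation}\label{eq:hensel}
\text{if $|y|<|n|^2$, then $1-y$ is an $n$-th power.}
\end{equation}

\begin{lemma}\label{lem:local}
Let $\fP$ be a prime of $L$.
\begin{enumerate}
\item If $\fP\nmid n$, and $n$ divides the valuations of $t$ and $1-t$ at $\fP$, then $\fP$ is unramified in $M_t$.
\item If $t=z^n$ with $z\in L_\fP$ and $|z|<|n|^2$, then $\fP$ splits completely in $M_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the maximal unramified extension $E$ of $L_\fP$, every element of valuation divisible by $n$ is an $n$-th power. Thus $u,v\in E$. The $n$ integers $1-\zeta^iu$ have product $v^n$, and at most one of them is a non-unit, because the $\zeta^i$ are distinct modulo $\fP$. So each has valuation divisible by $n$, and $w\in E$.

(2) Here $u\in L_\fP$, and each $1-\zeta^iu$ is an $n$-th power in $L_\fP$ by \eqref{eq:hensel}. So $v,w\in L_\fP$.
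\end{proof}

\section{Geometric Heisenberg covers}\label{s:geom}

Let $K$ be any field. Let $C$ be a hyperelliptic curve over $K$, that is, a smooth projective geometrically connected double cover of $\mathbb{P}^1_K$ of genus at least $1$. Write $\tau$ for its involution, and suppose $P_0\in C(K)$ is a Weierstrass point, so that $\tau(P_0)=P_0$. A torsor over $C$ \emph{splits over} $P_0$ if its fiber there is trivial. We write $e_n$ for the Weil pairing.

\begin{theorem}\label{thm:geom}
Suppose $n>1$ is odd and not divisible by the characteristic of $K$, and that $L_1,\dots,L_d,L_1',\dots,L_d'\in\Pic^0(C)[n]$ satisfy $\prod_{i=1}^de_n(L_i,L_i')=1$.
\begin{enumerate}
\item Each $L_i$ is the line bundle of exactly one $\mu_n$-torsor $\chi_i$ over $C$ that splits over $P_0$. In the same way $L_i'$ determines $\chi_i'$.
\item The $\mu_n^{2d}$-torsor $(\chi_1,\dots,\chi_d,\chi_1',\dots,\chi_d')$ lifts to an \'etale $\Heis_{2d+1}(\mu_n)$-torsor $\xi$ that splits over $P_0$.
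\item Such a lift is geometrically connected exactly when the $L_i$ and $L_i'$ generate a group isomorphic to $(\Z/n\Z)^{2d}$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem~3.1]{BCG} without the assumption that $[K(\mu_n):K]$ is prime to $n$. Consequently the example in \cite[Corollary~3.8]{BCG} works over $\Q$ for every odd $n>1$.
\end{remark}

\begin{remark}
The idea of using $\tau$ comes from \cite{BCG}. There it moves an obstruction class down to $\mathbb{P}^1_K$, where the class is analyzed with Brauer groups, and a further twist gives the splitting over $P_0$. Under extra hypotheses, \cite[Remark~3.4]{BCG} sketches another route, through covers of the line with group $\Heis_{2d+1}(\Z/n\Z)\rtimes\Z/2\Z$. A related sign argument shows that the Johnson class of a hyperelliptic curve is $2$-torsion \cite[Proposition~3.2]{BLLS}. Below, the standard device of averaging over a group of coprime order singles out one lift over $\overline K$. Its uniqueness gives the descent to $K$ and the splitting at once.
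\end{remark}

Put $\overline C=C\otimes_K\overline K$, $\pi=\pi_1(\overline C,P_0)$ and $\Gamma=\Aut(\overline K/K)$. All maps on these groups are taken to be continuous. The point $P_0$ gives a decomposition $\pi_1(C,P_0)=\pi\rtimes\Gamma$. Since $\tau$ is defined over $K$ and fixes $P_0$, it acts on $\pi$ as an involution commuting with $\Gamma$. We recall three standard facts, none of which involves $\tau$.
\begin{enumerate}
\item[(A)] Torsors over $C$ under a finite \'etale $K$-group $G$ are classified by $H^1(\pi\rtimes\Gamma,G(\overline K))$. Those that split over $P_0$ are the ones represented by cocycles trivial on $\Gamma$. These cocycles are the maps $g\gamma\mapsto\rho(g)$ with $\rho:\pi\to G(\overline K)$ a $\Gamma$-equivariant homomorphism. The torsor is geometrically connected if and only if $\rho$ is onto.
\item[(B)] Passing from a torsor to its line bundle is an isomorphism $\Hom(\pi,\mu_n)\simeq\Pic^0(\overline C)[n]$, compatible with $\Gamma$ and with automorphisms of $(C,P_0)$ \cite[III, \S4]{Milne}. The map $\Pic(C)\to\Pic(\overline C)$ is injective.
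\item[(C)] The group $H^2(\pi,\mu_n^{\otimes2})$ injects into $H^2(\overline C,\mu_n^{\otimes2})=\mu_n$, and under (B) the cup product becomes the Weil pairing \cite[V, Remark~2.4(f)]{Milne}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
By (B), the classes $L_i$ and $L_i'$ correspond to unique homomorphisms $a_i,b_i:\pi\to\mu_n$, and these are $\Gamma$-equivariant. Part (1) follows from (A) and the injectivity in (B).

Put $\ba=(a_i)$ and $\bb=(b_i)$. For part (2), by (A), we need a $\Gamma$-equivariant map $c:\pi\to\mu_n^{\otimes2}$ for which $\rho=(\ba,\bb,c)$ is a homomorphism. The last condition reads
\begin{equation}\label{eq:c}
c(gh)=c(g)+c(h)+\ba(g)\cdot\bb(h)\qquad(g,h\in\pi).
\end{equation}
By (C) and the hypothesis, $\sum a_i\cup b_i=0$ in $H^2(\pi,\mu_n^{\otimes2})$. This says that \eqref{eq:c} has a solution $c_0$, which need not be equivariant.

For any divisor $D$ on $\overline C$, the divisor $D+\tau D$ is a pullback from $\mathbb{P}^1$. So $\tau$ acts as $-1$ on $\Pic^0(\overline C)$, and hence on $\Hom(\pi,\mu_n)$ and $\Hom(\pi,\mu_n^{\otimes2})$. In particular $\tau$ changes the signs of both $\ba$ and $\bb$, and leaves $\ba(g)\cdot\bb(h)$ unchanged. Thus $c_0\circ\tau$ also solves \eqref{eq:c}. Since $n$ is odd, we may form the $\tau$-invariant solution
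$$c=\tfrac12(c_0+c_0\circ\tau).$$
It is the only one: two such solutions differ by a $\tau$-invariant element of $\Hom(\pi,\mu_n^{\otimes2})$, which must be zero. For $\gamma\in\Gamma$, the map $g\mapsto\gamma\, c(\gamma^{-1}g\gamma)$ is again a $\tau$-invariant solution, because $\ba$ and $\bb$ are equivariant and $\gamma$ commutes with $\tau$. It therefore equals $c$, which proves (2).

By Lemma~\ref{lem:gen}, a lift $\rho$ is onto if and only if $(\ba,\bb):\pi\to\mu_n^{2d}$ is onto. By duality this means that the $a_i$ and $b_i$ satisfy no nontrivial linear relation over $\Z/n\Z$. In view of (B), this is the condition in (3).
\end{proof}

\section{Arithmetic specialization by congruences}\label{s:arith}

In this section $n\ge3$, and $K$ is a number field of degree $k$ that contains a primitive $n$-th root of unity. Let $\OO$ be its ring of integers and $S$ a finite set of its places. Call a quadratic extension $L/K$ \emph{good} if it has property (1) of Theorem~\ref{thm:intro}.

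\begin{theorem}\label{thm:arith}
There is a number $\kappa=\kappa(K,n,S)>0$ such that, for large $X$, at least $\kappa X^{1/(2n)}/\log X$ pairwise non-isomorphic good fields $L$ satisfy $|\mathrm{N}_{K/\Q}\Delta(L/K)|\le X$.
\end{theorem}

The infinite places of $K$ are complex, so they split in every extension. We may therefore assume that $S$ consists of finite primes and, after enlarging it, that it contains all those dividing $n$. The proof requires one lemma to construct good fields and another to count them.

\begin{lemma}\label{lem:family}
There are $a,b_0,m\in\OO$, with $a^n\ne0,1$ and $m\ne0$, for which the following holds. If $b\in b_0+m\OO$ and $f_{a,b}$ is irreducible over $K$, then a root $t$ of $f_{a,b}$ generates a good field $L=K(t)$.
\end{lemma}

\begin{proof}
The polynomial $f_{a,b}$ of \eqref{eq:f} is the monic quadratic whose roots $t_1,t_2$ satisfy
\begin{equation}\label{eq:norms}
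t_1t_2=a^n,\qquad(1-t_1)(1-t_2)=b^n.
\end{equation}
Exchanging $a$ and $b$ thus replaces each $t_i$ by $1-t_i$.

Choose two distinct primes $\fq,\fr\notin S$, and put $\Sigma=S\cup\{\fq,\fr\}$. For $\fp\in S$ let $g_\fp=1$. For $\fp\in\{\fq,\fr\}$ let $g_\fp\in\OO_\fp^\times$ lift a generator of $(\OO/\fp)^\times$. As $n$ divides the order of that group, $g_\fp$ then has order $n$ in $K_\fp^\times/(K_\fp^\times)^n$. For $\fp\in\Sigma$ define
\begin{align*}
V_\fp&=\{z^n: z\in K_\fp,\ 0<|z|<|n|^2\},\\
U_\fp&=\{(a,b)\in\OO_\fp^2: f_{a,b}\text{ has distinct roots }t_1\in g_\fp V_\fp\text{ and }t_2\in g_\fp^{-1}V_\fp\}.
\end{align*}
The set $V_\fp$ is open by \eqref{eq:hensel}. Simple roots in $K_\fp$ persist and vary continuously under small changes of the coefficients, so $U_\fp$ is open. It is also non-empty. Indeed, for small $z\ne0$ we can satisfy \eqref{eq:norms} with $t_1=g_\fp z^n$, $t_2=g_\fp^{-1}z^{2n}$, $a=z^3$, and a value of $b$ supplied by \eqref{eq:hensel}. Hence $U_\fp$ contains a product of two residue classes modulo a power of $\fp$.

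By the Chinese remainder theorem, we can now fix $a\in\OO$, and after that a class $b_0+m\OO$, so that every $b$ in the class satisfies:
\begin{enumerate}
\item[(i)] $(a,b)\in U_\fp$ for $\fp\in S\cup\{\fq\}$, and $(b,a)\in U_\fr$;
\item[(ii)] $b\equiv a$ modulo each prime outside $\Sigma$ that divides $a(1-a^n)$.
\end{enumerate}
Condition (i) makes $a^n$ a nonzero non-unit at $\fq$. So $a^n\ne0,1$, and (ii) involves only finitely many primes. We check that $M_t/L$ has the three required properties.

\emph{Splitting.} By (i) and Lemma~\ref{lem:local}(2), the primes of $L$ above $S$ split completely in $M_t$.

\emph{Galois group.} By (i), some embedding of $L$ in $K_\fq$ sends $t$ into $g_\fq V_\fq$. It sends $1-t$ to an $n$-th power, by \eqref{eq:hensel}. So if $t^i(1-t)^j$ is an $n$-th power in $L$, then $n\mid i$. The same argument at $\fr$ gives $n\mid j$. Lemma~\ref{lem:galois} shows that $\Gal(M_t/L)\simeq\Heis_3(\Z/n\Z)$.

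\emph{Ramification.} Let $\fP$ be a prime of $L$ not above $S$. By Lemma~\ref{lem:local}(1), it is enough to show that $n$ divides the valuations of $t$ and $1-t$ at $\fP$. Above $\fq$ and $\fr$ this is clear from (i). At any other $\fP$ it follows from \eqref{eq:norms}, unless $\fP$ divides both factors of one of the two products. In that case $t_1\equiv t_2\equiv0$ or $t_1\equiv t_2\equiv1$ modulo $\fP$, so that $(a^n,b^n)\equiv(0,1)$ or $(1,0)$. Both possibilities contradict (ii).
\end{proof}

The second lemma is the quadratic case of the argument of Dvornicich and Zannier \cite{DZ}, which was carried over to number fields in \cite[\S8]{Bilu}. This case has a short direct proof.

\begin{lemma}\label{lem:count}
Let $F\in\OO[T]$ have degree $e\ge1$ and no repeated root. For large $X$, the number of distinct quadratic extensions $K(\sqrt{F(x)})$ of $K$, with $x\in\OO$, whose relative discriminant has norm at most $X$ is $\gg X^{1/e}/\log X$. The implied constant depends only on $K$ and $F$.
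\end{lemma}

\begin{proof}
Let $B$ be large. Consider the primes $\fp$ of $K$ with $B<\mathrm{N}\fp\le2B$ that split completely in the splitting field of $F$. By the prime ideal theorem for that field, there are $\gg B/\log B$ of them. Modulo each such $\fp$, the polynomial $F$ has a simple root $x\in\OO$.

Minkowski's theorem gives a nonzero $\theta\in\fp$ all of whose conjugates are $O(B^{1/k})$. Its norm is $O(B)$, so $\theta\notin\fp^2$. Change $x$ by an element of $\theta\OO$ so that $x/\theta$ lies in a fixed bounded fundamental domain for $\OO$ in $K\otimes_\Q\mathbb{R}$. The conjugates of $x$ are then $O(B^{1/k})$ as well. Since
$$F(x+\theta)-F(x)\equiv\theta F'(x)\not\equiv0\pmod{\fp^2},$$
we may assume, replacing $x$ by $x+\theta$ if necessary, that $F(x)$ has valuation $1$ at $\fp$.

The extension $K(\sqrt{F(x)})/K$ is then quadratic and ramified at $\fp$. Its discriminant divides $4F(x)$, so has norm at most $AB^e$ for a constant $A=A(K,F)$. Once $B>A$, at most $e$ primes of norm greater than $B$ divide this discriminant. Thus each field arises from at most $e$ of our primes, and we obtain $\gg B/\log B$ fields. Take $B=(X/A)^{1/e}$.
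\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Let $a$, $b_0$ and $m$ be as in Lemma~\ref{lem:family}. The discriminant of $f_{a,b}$ is
$$D(b)=(1+a^n-b^n)^2-4a^n=\bigl(b^n-(1+\sqrt{a^n})^2\bigr)\bigl(b^n-(1-\sqrt{a^n})^2\bigr).$$
Since $a^n\ne0,1$, this polynomial in $b$ has $2n$ distinct roots. Apply Lemma~\ref{lem:count} to $F(T)=D(b_0+mT)$. Every quadratic extension it produces is good, by Lemma~\ref{lem:family}. A field admits at most $k$ embeddings of $K$, so at most $k$ of these extensions are isomorphic to any one abstract field.
\end{proof}

\subsection{The case of cyclotomic fields}

Theorem~\ref{thm:intro} is Theorem~\ref{thm:arith} with $K=\Q(\zeta_n)$ and $X=N^{\varphi(n)}$.

\subsection{General remarks on the method}

The better exponent is only a by-product. It has the shape that the general count in \cite{BG} gives when one uses a function of degree $n$ on the curve, as $t$ is on $y^2=D(b)$. The general specialization statement \cite[Theorem~4.2]{BCG}, which is deduced there directly from \cite{BG}, is neither used nor reproved here.

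\end{document}
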